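\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[algoruled,vlined]{algorithm2e}
\SetKwInOut{Input}{Input}
\SetKwInOut{Output}{Output}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\EE}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\enc}[1]{\langle #1\rangle}
\newcommand{\rnd}[1]{\lfloor #1\rceil}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\title{Edge-skeleton computation without edge directions:\\
tight bounds for lattice polytopes defined by oracles}
\author{Claude}
\date{Autonomous unpublished manuscript}

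\begin{document}
\maketitle

\begin{abstract}
The vertices and edges of a polytope given by an optimization oracle can be
computed in total polynomial time when its edge directions are known, and also
when its vertices are 0/1-vectors. We determine the complexity of the problem
without edge directions for lattice polytopes in the box $[0,\Delta]^d$.
Let $n$ be the number of vertices and $k=\Delta^2\ln(2n)$. We give a
deterministic algorithm that finds all vertices and edges, and halts, in time
$(2+d/k)^{O(k)}$. For fixed $\Delta$ this is $n^{O(\log d)}$. In particular,
vertex enumeration for half-integral polytopes takes incremental
quasi-polynomial time. The bound is optimal up to the constant in the exponent,
in all three parameters: if $\Delta\ge2$, $n\ge d^2$ and $k$ is at most a small
constant times $d$, every randomized algorithm makes $(2+d/k)^{\Omega(k)}$
oracle calls. Hence edge directions cannot be dispensed with, and total
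polynomial time is possible exactly when $\Delta=1$. For half-integral
polytopes the algorithm remains optimal, under the Exponential Time Hypothesis,
when the oracle is an explicit linear program. Applications include signed
Minkowski sums, convex combinatorial optimization, and integer programming in
time quasi-polynomial in the number of vertices of a relaxation with bounded
coordinates.
\end{abstract}

\section{Introduction}

Listing the vertices of a convex polytope is a basic task in computational
geometry and optimization. Their number can be exponential in the size of the
input, so running times are measured against input and output together. An
algorithm runs in \emph{total polynomial} time if it is polynomial in this
combined size, and in \emph{total quasi-polynomial} time if the exponent grows
only polylogarithmically. Whether a polytope given by inequalities can be
processed in total polynomial time is the first problem in the survey of Kaibel
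and Pfetsch~\cite{KP03}. Reverse search achieves this for simple
polytopes~\cite{AF92}, but the classical methods fail on degenerate
input~\cite{ABS97}.

Many polytopes are available only through an \emph{optimization oracle}, a
routine that maximizes linear functions over them. Examples are projections,
Minkowski sums, and combinatorial polytopes with exponentially many facets.
Here even explicit instances are hard: computing the vertices of a projection
of an H-polytope is NP-hard~\cite{Tiw08}. Two kinds of extra information are
known to help.

The first is a superset of the edge directions. With it, Onn and
Rothblum~\cite{OR07} enumerate the vertices in polynomial time in fixed
dimension. Emiris, Fisikopoulos and G\"artner~\cite{EFG16} compute the
\emph{edge-skeleton}, that is, all vertices and edges, in total polynomial time
in any dimension. They ask whether the problem can be solved when no directions
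are supplied.

The second is the promise that all coordinates are 0 or 1. Bussieck and
L\"ubbecke~\cite{BL98} list the vertices of a 0/1-polytope with polynomial
delay; see~\cite{MM24,FHMMM26} for faster algorithms that use only an
optimization oracle. The method of~\cite{BL98} fixes one coordinate at a time,
and works because each choice selects a face. It breaks down once a coordinate
may take three values, since the middle value selects a section, which has
vertices of its own. We know of no published total quasi-polynomial algorithm
for half-integral polytopes, even when they are given by inequalities. For
unbounded polyhedra, listing just the vertices is NP-hard already in the
0/1 case~\cite{BEGT11}.

In this paper we study lattice polytopes in $[0,\Delta]^d$, given by an oracle
and nothing else. Every rational polytope has this form after scaling and
translation.

\subsection{Applications}

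Polytopes whose vertices have small denominators are common in combinatorial
optimization. For instance, fractional matching polytopes and fractional stable
set polytopes are half-integral, as are all their faces and coordinate
projections. Our algorithm needs no structure beyond the bound on the
denominators.

We also revisit three applications from~\cite{EFG16}. A \emph{signed Minkowski
sum} of a few 0/1-polytopes has small coordinates, although its summands may
have exponentially many edge directions. In \emph{convex combinatorial
optimization}~\cite{OR04} one maximizes a convex function of $d$ linear
criteria, and the coordinates are small whenever the criteria have small
integer range. In \emph{convex integer maximization} one maximizes over the
lattice points of a polytope, whose own vertices may be arbitrary rational
points.

\subsection{Our contribution}

Put
\begin{equation}\label{eq:T}
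k=\Delta^2\ln(2n),\qquad T(d,\Delta,n)=\Bigl(2+\frac dk\Bigr)^{k}.
\end{equation}
We prove the following for lattice polytopes in $[0,\Delta]^d$ with at most $n$
vertices.
\begin{itemize}
\item The edge-skeleton can be computed from an optimization or separation
oracle in time $T(d,\Delta,n)^{O(1)}$ (Theorem~\ref{thm:upper}). The algorithm
is deterministic, does not need to know $n$, and halts when the list is
complete. Its running time does not depend on the number of facets.
\item If $\Delta\ge2$, $n\ge d^2$ and $k\le\varepsilon d$, then
$T(d,\Delta,n)^{\Omega(1)}$ oracle calls are necessary, even with randomization
and unlimited computation (Theorem~\ref{thm:lower}).
\item Under the Exponential Time Hypothesis, the vertices of a half-integral
polytope given by an explicit extended formulation cannot be listed in time
$N^{o(\log N)}$, where $N$ is the size of input and output
(Theorem~\ref{thm:eth}). Our algorithm takes time $N^{O(\log N)}$.
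\end{itemize}
Thus the question of~\cite{EFG16} has a negative answer as far as total
polynomial time is concerned, and we obtain the exact price of omitting the
edge directions. For $n=d^2$ it is as follows.
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{c|c|c|c}
$\Delta=1$ & fixed $\Delta\ge2$ & $2\le\Delta\le d^{0.49}$
 & $\Delta=\Theta\bigl(\sqrt{d/\log d}\bigr)$\\ \hline
$d^{O(1)}$~\cite{BL98} & $d^{\Theta(\log d)}$ & $d^{\Theta(\Delta^2\log d)}$
 & $2^{\Theta(d)}$
\end{tabular}
\end{center}

The algorithm rests on a dichotomy. A missing vertex that is far from the hull
of the known ones is revealed by a sparse objective function. A missing vertex
that is close to this hull can be recovered by rounding an average of a few
known vertices. Both halves use the sampling method of Maurey~\cite{Pis81},
known in game theory from~\cite{Alt94,LY94}. The oracle lower bound uses random
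sign polytopes, whose inscribed bodies were studied in~\cite{GH02,LPRT05}; we
prove the variant that we need. A comparable picture is known for hypergraph
dualization, which has a quasi-polynomial algorithm~\cite{FK96} and a recent
conditional superpolynomial lower bound~\cite{KKW26}. We use neither result.

\paragraph{Outline}
Section~\ref{sec:prelim} fixes the model and collects the tools we quote.
Section~\ref{sec:alg} presents the algorithm, and Section~\ref{sec:lower} the
lower bounds. Section~\ref{sec:appl} contains the applications, and
Section~\ref{sec:concl} lists what remains open.

\section{Lattice polytopes and oracles}\label{sec:prelim}

We write $d$ for the ambient dimension, $\Delta$ for a positive integer, and
$\one_S$ for the indicator vector of a set $S$ of coordinates. The vector
$\rnd y$ is obtained by rounding each coordinate of $y$ to a nearest integer,
with ties broken by a fixed rule. The function $T$ of~\eqref{eq:T} increases
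with $k$, and each of $d$, $\Delta$ and $n$ is at most $T(d,\Delta,n)^{O(1)}$.

\begin{definition}
A \emph{lattice polytope} has all its vertices in $\ZZ^d$. A
\emph{half-integral polytope} has all its vertices in $\{0,\frac12,1\}^d$.
\end{definition}

We work with oracle Turing machines as in~\cite{GLS93}. A rational polytope $P$
is \emph{well-described} if it comes with a number $\varphi$ such that some
system of inequalities, each of encoding length at most $\varphi$, defines it.
Then $\enc P=d+\varphi$. For a lattice polytope in $[0,\Delta]^d$ we take
$\varphi$ polynomial in $d$ and $\log\Delta$, which is always possible. All
polytopes are nonempty. There are three standard oracles.
\begin{itemize}
\item \emph{Optimization}, $\OPT_P(c)$, returns a point of $P$ that maximizes
$c^Tx$.
\item \emph{Violation} receives an inequality, and either confirms that it is
valid for $P$ or returns a point of $P$ that violates it.
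\item \emph{Separation} receives a point $y$, and either confirms that $y\in P$
or returns $c$ with $c^Ty>\max_{x\in P}c^Tx$.
\end{itemize}

\begin{proposition}[{\cite[Theorem 6.4.9 and Section 6.5]{GLS93}}]
\label{prop:gls}
For a well-described polytope, each of the three oracles simulates the others
in oracle polynomial time. Each also yields, in oracle polynomial time, a
vertex that maximizes a given linear function.
\end{proposition}

We quote three probabilistic tools. The algorithm needs only the first.

\begin{proposition}[Hoeffding \cite{Hoe63}]\label{prop:hoeff}
Let $Y$ be a sum of $m$ independent random variables, each confined to an
interval of length $L$. For $a>0$, each of $\Pr[Y\ge\EE Y+a]$ and
$\Pr[Y\le\EE Y-a]$ is at most $\exp(-2a^2/(mL^2))$.
\end{proposition}

\begin{proposition}[Haussler--Welzl \cite{HW87}]\label{prop:net}
For every finite $U\subset\RR^d$ and $0<\gamma\le\frac12$ there is a subset of
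$U$ of size $O(\frac d\gamma\log\frac d\gamma)$ that meets every closed
halfspace containing at least $\gamma|U|$ points of $U$.
\end{proposition}

\begin{proposition}[Naor--Naor \cite{NN93}]\label{prop:bias}
Given $d$ and $\eta>0$, one can construct in time $\poly(d/\eta)$ a multiset
$X\subseteq\{-1,1\}^d$ such that $|\EE_{x\in X}\prod_{i\in I}x_i|\le\eta$ for
every nonempty set $I$ of coordinates.
\end{proposition}

\section{Computing the edge-skeleton}\label{sec:alg}

We solve a more general problem. Given any well-described polytope
$P\subseteq[0,\Delta]^d$, we find a set of its vertices whose convex hull
contains every lattice point of $P$. If $P$ is a lattice polytope, such a set
consists of all vertices.

The algorithm maintains a nonempty set $V$ of known vertices. To any finite
nonempty set $V\subset[0,\Delta]^d$ we attach the integers
\[
t=\bigl\lceil32\Delta^2\ln(2|V|)\bigr\rceil,\qquad
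s=\bigl\lceil8\Delta^2\ln(2+4d/t)\bigr\rceil
\]
and two lists of integer vectors:
\begin{align*}
E(V)&=\{e\in\ZZ^d:\ \|e\|_1\le t\},\\
R(V)&=\bigl\{\rnd{(v_1+\dots+v_s)/s}+e:\ v_1,\dots,v_s\in V,\ e\in E(V)\bigr\}.
\end{align*}
The points $v_i$ need not be distinct. Every vector in $E(V)$ is used as an
objective function. Every point of $R(V)$ outside $\conv V$ contributes one
more objective function, which separates it from $V$. If the oracle improves on
$V$ in one of these directions, we have a new vertex. Otherwise we stop; see
Algorithm~\ref{alg}.

\begin{algorithm}[t]
\Input{$\OPT_P$ for a well-described polytope $P\subseteq[0,\Delta]^d$}
\Output{A set $V$ of vertices of $P$ with $P\cap\ZZ^d\subseteq\conv V$}
\BlankLine
$V\leftarrow\{\text{any vertex of }P\}$\;
\Repeat{no vertex was added in this round}{
  $C\leftarrow E(V)$\;
  \ForEach{$z\in R(V)$ with $z\notin\conv V$}{
    find $c$ with $c^Tz>\max_{v\in V}c^Tv$ by linear programming\;
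    $C\leftarrow C\cup\{c\}$\;
  }
  \If{$\max_{x\in P}c^Tx>\max_{v\in V}c^Tv$ for some $c\in C$}{
    for one such $c$, add to $V$ a vertex of $P$ that maximizes $c^Tx$\;
  }
}
\Return $V$\;
\caption{Lattice\_Vertices$(\OPT_P,\Delta)$}\label{alg}
\end{algorithm}

The stopping rule is justified by the next lemma.

\begin{lemma}\label{lem:dichotomy}
Let $V\subset[0,\Delta]^d$ be finite and nonempty, and let
$w\in[0,\Delta]^d\cap\ZZ^d$. Then at least one of the following holds.
\begin{enumerate}
\item[(a)] Some $c\in E(V)$ satisfies $c^Tw>c^Tv$ for all $v\in V$.
\item[(b)] $w\in R(V)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose first that the cube $w+[-\frac14,\frac14]^d$ is disjoint from
$\conv V$. A hyperplane separating the two gives a vector $a$ with $\|a\|_1=1$
and $a^T(w-v)>\frac14$ for all $v\in V$. Let $c$ be the sum of $t$ independent
random vectors, each equal to $\sgn(a_i)$ times the $i$-th unit vector with
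probability $|a_i|$. Then $c\in E(V)$. For fixed $v\in V$, the number
$c^T(w-v)$ is a sum of $t$ independent terms in $[-\Delta,\Delta]$, each with
mean above $\frac14$. By Proposition~\ref{prop:hoeff},
\[
\Pr[c^T(w-v)\le0]\le\exp\Bigl(-\frac t{32\Delta^2}\Bigr)\le\frac1{2|V|}.
\]
A union bound over $V$ shows that some outcome $c$ satisfies (a).

Otherwise there is $x\in\conv V$ with $\|x-w\|_\infty\le\frac14$. Choose a
distribution on $V$ with mean $x$, and let $y$ be the average of $s$
independent samples from it. Put $q=\exp(-s/(8\Delta^2))$. By the choice of $s$
we have $q\le\min\{\frac12,\frac t{4d}\}$. If $|\rnd{y_i}-w_i|\ge j$ for an
integer $j\ge1$, then $|y_i-x_i|\ge j-\frac34\ge\frac j4$. By
Proposition~\ref{prop:hoeff} this has probability at most $2q^{j^2}$. Since
$\rnd{y_i}-w_i$ is an integer,
\[
\EE\,\bigl\|\rnd y-w\bigr\|_1\le d\sum_{j\ge1}2q^{j^2}\le4dq\le t.
\]
For some outcome, therefore, $w-\rnd y\in E(V)$. This is (b).
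\end{proof}

\begin{lemma}\label{lem:size}
Both $E(V)$ and $R(V)$ are generated by at most $T(d,\Delta,|V|)^{O(1)}$
choices.
\end{lemma}

\begin{proof}
Let $k=\Delta^2\ln(2|V|)$, so that $32k\le t\le34k$. A vector in $E(V)$ is a
sum of at most $t$ signed unit vectors. Hence
\[
|E(V)|\le\binom{2d+t}{t}\le\bigl(3(1+2d/t)\bigr)^t\le(2+d/k)^{O(k)}.
\]
Also $s\le10\Delta^2\ln(2+d/k)$, so there are $|V|^s\le(2+d/k)^{10k}$ tuples
$(v_1,\dots,v_s)$.
\end{proof}

We can now state the running time.

\begin{theorem}\label{thm:upper}
Let $P\subseteq[0,\Delta]^d$ be a well-described polytope with $n$ vertices,
given by any of the three oracles. Algorithm~\ref{alg} returns a set $V$ of
vertices of $P$ with $P\cap\ZZ^d\subseteq\conv V$. It performs at most $n$
rounds, and round $i$ takes oracle time $T(d,\Delta,i)^{O(1)}\poly(\enc P)$.

In particular, if $P$ is a lattice polytope, its edge-skeleton is computed in
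oracle time
\[
T(d,\Delta,n)^{O(1)}\le(2n)^{O(\Delta^2\log(2d))}.
\]
\end{theorem}

\begin{proof}
Every round but the last adds a new vertex, so $|V|=i$ in round $i$ and there
are at most $n$ rounds. Consider the last round and a point $w\in P\cap\ZZ^d$.
Alternative (a) of Lemma~\ref{lem:dichotomy} fails, because otherwise a vertex
would have been added. So $w\in R(V)$. If $w\notin\conv V$, then $C$ contains a
vector $c$ with
\[
\max_{x\in P}c^Tx\ge c^Tw>\max_{v\in V}c^Tv,
\]
and again a vertex would have been added. Hence $w\in\conv V$.

A round solves one linear program for each point of $R(V)$ and optimizes over
$P$ once for each vector of $C$. Vertices of $P$ have encoding length
polynomial in $\enc P$. The time bound follows from Lemma~\ref{lem:size} and
Proposition~\ref{prop:gls}.

If $P$ is a lattice polytope, each of its vertices lies in $\conv V$, hence in
$V$. Two vertices $u,v$ are adjacent exactly when every representation of
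$(u+v)/2$ as a convex combination of $V$ gives weight zero to
$V\setminus\{u,v\}$. This takes one linear program per pair.
\end{proof}

The bound is incremental: the time needed to find another vertex, or to
conclude that there is none, depends only on the number found so far.

\section{Lower bounds}\label{sec:lower}

We first show that no algorithm uses substantially fewer oracle calls. We then
treat half-integral polytopes whose oracle is an explicit linear program.

\subsection{Oracle calls}

We construct a lattice polytope $K$ with few vertices, together with a large
family of lattice points outside it. Each inequality valid for $K$ cuts off
only a tiny fraction of this family. So a random member can be added to $K$ as
a vertex without being noticed.

Let $\Delta\ge2$ and $D=\lfloor\Delta/2\rfloor$. After a translation we may
work in $[-D,D]^d$. Throughout this subsection $n\ge d^2$, and $d$ exceeds a
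suitable absolute constant. Call $x\in\RR^d$ \emph{moderate} if
\[
|x_i|\in[0,D/2]\cup\{D\}\ \text{ for all }i,
\qquad\text{and}\qquad\|x\|_2^2\le\tfrac14D^2\ln n.
\]
The next lemma is close to results in~\cite{GH02,LPRT05}. It matters for
$\Delta=2$ that coordinates equal to $\pm D$ are allowed, with no loss of a
constant factor.

\begin{lemma}\label{lem:K}
There is a set $X\subseteq\{-D,D\}^d$ with $|X|<n$ such that $K=\conv X$
contains every moderate point.
\end{lemma}

\begin{proof}
Let $\nu$ be the uniform distribution on $\{-D,D\}^d$. Fix a moderate point $x$
and a halfspace $H=\{y:c^Ty\ge c^Tx\}$. We claim that
$\nu(H)\ge\gamma:=n^{-1/4}/144$.

Let $\mu$ be the product distribution on $\{-D,D\}^d$ with mean $x$. Under
$\mu$, the variable $Y=c^T(y-x)$ is a sum of independent centered terms $Y_i$.
If $|x_i|=D$, then $Y_i=0$. Otherwise $p=\mu(y_i=D)$ lies in
$[\frac14,\frac34]$, and
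\[
\EE Y_i^4=\Bigl(\frac1{p(1-p)}-3\Bigr)(\EE Y_i^2)^2\le3(\EE Y_i^2)^2.
\]
With $\sigma^2=\EE Y^2$ this gives $\EE Y^4\le3\sigma^4$. H\"older's inequality
$\sigma^2\le(\EE|Y|)^{2/3}(\EE Y^4)^{1/3}$ then yields
$\EE|Y|\ge\sigma/\sqrt3$. As $Y$ is centered, Cauchy--Schwarz gives
\[
\tfrac12\EE|Y|=\EE\max\{Y,0\}\le\sigma\sqrt{\mu(H)}.
\]
So $\mu(H)\ge\frac1{12}$ if $\sigma>0$, and $\mu(H)=1$ if $\sigma=0$.

The density of $\mu$ with respect to $\nu$ is $\prod_i(1+x_iy_i/D^2)$. Its
second moment under $\nu$ is $\prod_i(1+x_i^2/D^2)\le n^{1/4}$. By
Cauchy--Schwarz, $\mu(H)^2\le n^{1/4}\nu(H)$, which proves the claim.

Let $X$ be the subset of $\{-D,D\}^d$ provided by Proposition~\ref{prop:net}
for this $\gamma$. Since $d\le\sqrt n$, its size is $O(n^{3/4}\log n)$, which
is less than $n$. Every closed halfspace that contains a moderate point meets
$X$. Hence no moderate point can be separated from $\conv X$.
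\end{proof}

Put $m=\lceil4D^2\ln n\rceil$. Then $m\le5D^2\ln n$, so the norm condition for
moderate points holds whenever $\|x\|_2^2\le m/20$.

\begin{lemma}\label{lem:hide}
Suppose that $10^4m\le d$. Let $w$ be uniformly distributed over the vectors in
$\{-1,0,1\}^d$ with exactly $m$ nonzero coordinates.
\begin{enumerate}
\item[(a)] $\Pr[w\in K]\le1/n$.
\item[(b)] Every inequality valid for $K$ is violated by $w$ with probability
at most $\rho=(10^4m/d)^{m/30}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) If $w\in K$, then $w^Tv\ge w^Tw=m$ for some $v\in X$. For fixed $v$, the
number $w^Tv$ is a sum of $m$ independent uniform terms $\pm D$. By
Proposition~\ref{prop:hoeff} it reaches $m$ with probability at most
$\exp(-m/(2D^2))\le n^{-2}$. Now sum over $X$.

(b) Let $c^Tx\le\beta$ be valid for $K$. Let $A$ be a set of $101m$ coordinates
with the largest values of $|c_i|$, and let $J$ be the set of $i\in A$ with
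$w_i\ne0$. Suppose that $|J|\le m/30$. Define
\[
x_i=\begin{cases}
\sgn(c_i)&\text{if }i\in J,\\
\sgn(c_i)/100&\text{if }i\in A\setminus J,\\
0&\text{otherwise.}
\end{cases}
\]
We have $\|x\|_2^2\le m/30+101m/10^4<m/20$. Moreover, either $1=D$ or
$1\le D/2$. So $x$ is moderate, and $x\in K$. Since $|A\setminus J|\ge100m$,
\[
c^Tw\le\sum_{i\in J}|c_i|+m\min_{i\in A}|c_i|\le c^Tx\le\beta.
\]
A violation therefore requires $|J|\ge j:=\lceil m/30\rceil$. Drawing the
support of $w$ one coordinate at a time, we see that this has probability at
most
\[
\binom mj\Bigl(\frac{101m}d\Bigr)^j
\le\Bigl(\frac{30e\cdot101\,m}d\Bigr)^j\le\rho.\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:lower}
There is an absolute constant $\varepsilon>0$ with the following property. Let
$\Delta\ge2$, $n\ge d^2$ and $\Delta^2\ln(2n)\le\varepsilon d$. Consider a
randomized algorithm with access to all three oracles that, with probability at
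least $2/3$, lists the vertices of any lattice polytope in $[0,\Delta]^d$ with
at most $n$ vertices. In the worst case it makes at least
$T(d,\Delta,n)^{1/300}$ oracle calls.
\end{theorem}

\begin{proof}
With $k$ as in~\eqref{eq:T} we have $k/5\le m\le5k/4$. For small $\varepsilon$,
the hypotheses force $d$ to be large, $m\ge30$ and $10^4m\le d$. Let
$K_w=\conv(K\cup\{w\})$, with $w$ as in Lemma~\ref{lem:hide}. Both $K$ and
$K_w$ are lattice polytopes in $[-D,D]^d$ with at most $n$ vertices.

Fix oracles for $K$. Each of their answers remains correct for $K_w$ unless $w$
violates one particular inequality $c^Tx\le\max_{y\in K}c^Ty$. Here $c$ is the
queried vector for optimization and violation, and the returned vector for
separation. A confirmation that a point lies in $K$ always remains correct. Let
the oracles for $K_w$ repeat the answer for $K$ whenever it is correct.

Suppose that the algorithm makes at most $Q$ calls, and fix its random bits.
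Its run on $K$ does not depend on $w$. By Lemma~\ref{lem:hide}, with
probability at least $1-Q\rho-1/n$ over $w$, the run on $K_w$ is the same and
yet $K_w\ne K$. In that event at least one of the two outputs is wrong. The two
error probabilities add up to at most $2/3$, so $Q\rho\ge1/3-1/n\ge1/4$.

Finally, $d/(10^4m)\ge4(2+d/k)^{1/2}$ if $\varepsilon$ is small. Hence
\[
Q\ge\tfrac14\bigl(d/(10^4m)\bigr)^{m/30}
\ge(2+d/k)^{m/60}\ge T(d,\Delta,n)^{1/300}.\qedhere
\]
\end{proof}

\begin{corollary}\label{cor:nodirections}
No algorithm computes the edge-skeleton from the oracles alone in total
polynomial time. For polytopes with at most $d^2$ vertices, half-integral ones
require $d^{\Omega(\log d)}$ calls, and lattice polytopes in $[0,\sqrt d\,]^d$
require $2^{\Omega(d)}$ calls.
\end{corollary}

\begin{proof}
Take $n=d^2$, with $\Delta=2$ and with
$\Delta=\lfloor(\varepsilon d/\ln(2d^2))^{1/2}\rfloor$ respectively.
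\end{proof}

These polytopes have fewer than $d^4$ edge directions. If the directions were
supplied, the algorithm of~\cite{EFG16} would finish in time polynomial in $d$.

\subsection{Explicit oracles}

An \emph{extended formulation} presents $P$ as a linear image of an explicitly
given H-polytope, so that $\OPT_P$ is a linear program. The Exponential Time
Hypothesis (ETH)~\cite{IP01} states that, for some $\delta>0$, satisfiability
of 3-CNF formulas in $r$ variables cannot be decided in time $O(2^{\delta r})$.
We need an explicit substitute for Lemma~\ref{lem:K}.

\begin{lemma}\label{lem:explicit}
Given $d$ and $m$, one can construct in time $\poly(2^md)$ a set
$X\subseteq\{-1,1\}^d$ such that $\one_S\in\conv X$ whenever $|S|=m$.
\end{lemma}

\begin{proof}
Apply Proposition~\ref{prop:bias} with $\eta=2^{-m}/(4d)$. The event that
$x_i=1$ for all $i\in S$ has indicator
$2^{-m}\sum_{I\subseteq S}\prod_{i\in I}x_i$. So its probability is at least
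$\frac342^{-m}$. Conditioned on it, every nonempty product of distinct
coordinates outside $S$ has expectation at most $1/(3d)$ in absolute value.

If $\one_S\notin\conv X$, there is a vector $c$ supported outside $S$, with
$\|c\|_2=1$, such that $Y=c^Tx$ is positive throughout this event. We have
$Y\le\|c\|_1\le\sqrt d$. Conditioned on the event,
\[
\frac23\le1-\frac{\|c\|_1^2}{3d}\le\EE Y^2\le\sqrt d\;\EE Y
\le\frac{\sqrt d\,\|c\|_1}{3d}\le\frac13,
\]
a contradiction.
\end{proof}

\begin{theorem}\label{thm:eth}
Assume ETH. There is $\alpha>0$ such that no algorithm lists the vertices of
every half-integral polytope, given by an extended formulation, in time
$O(N^{\alpha\log N})$. Here $N$ is the total size of input and output.
\end{theorem}

\begin{proof}
Take a 3-CNF formula in $r$ variables, with $O(r^3)$ clauses. We use the
standard splitting of variables into blocks, as in~\cite{PW10}. Form
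$m=\lceil\sqrt r\,\rceil$ blocks of at most $m$ variables each. Introduce one
coordinate for each truth assignment to each block, so that $d\le m2^m$. A full
assignment is a set $S$ with one coordinate from each block. The vectors
$\one_S$ are the vertices of a product of simplices $\Pi$.

For a clause $C$, let $F_C$ be the set of block assignments that make no
literal of $C$ true. Then $S$ falsifies $C$ exactly when $S\subseteq F_C$. Take
$X$ from Lemma~\ref{lem:explicit}, and obtain $X_C$ from it by setting all
coordinates outside $F_C$ to zero. Put
\[
V=\bigcup_CX_C,\qquad P=\conv(V\cup\Pi).
\]
The vertices of $P$ lie in $\{-1,0,1\}^d$, so $P$ is half-integral after
scaling and translation. It consists of the points $\sum_{v\in V}\lambda_vv+y$
with $\lambda,y\ge0$ such that, in every block, the coordinates of $y$ sum to
$1-\sum_v\lambda_v$. This extended formulation is computed in time
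$2^{O(\sqrt r)}$.

If $S\subseteq F_C$, then $\one_S\in\conv X_C$, because the projection that
defines $X_C$ fixes $\one_S$. So for an unsatisfiable formula $P=\conv V$, and
$N\le2^{O(\sqrt r)}$. If $S$ satisfies the formula, every point of $V$ has a
zero coordinate in $S$. Then $\one_S$ is the only maximizer of
$\sum_{i\in S}x_i$ over $P$, hence a vertex.

Run the supposed algorithm for as many steps as it may need in the
unsatisfiable case. The formula is satisfiable exactly when the algorithm fails
to finish, or lists a vertex that encodes a satisfying assignment. This decides
satisfiability in time $2^{O(\alpha r+\sqrt r)}$, which contradicts ETH if
$\alpha$ is small.
\end{proof}

\section{Applications}\label{sec:appl}

We apply Theorem~\ref{thm:upper} in settings where an oracle is at hand but a
short list of edge directions may not be. The smallest enclosing box need not
be given, since $2d$ oracle calls determine it.

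\subsection{Polytopes with small denominators}

\begin{corollary}\label{cor:denominators}
Let $P\subseteq[0,1]^d$ be a polytope with $n$ vertices, given by an oracle.
Suppose that each vertex lies in $\frac1j\ZZ^d$ for some positive integer
$j\le q$, which may depend on the vertex. Given $q$, the edge-skeleton of $P$
is computed in oracle time $(2n)^{O(q^2\log(2d))}$.
\end{corollary}

\begin{proof}
Run Algorithm~\ref{alg} on $jP$ for $j=1,\dots,q$. If $w$ is a vertex of $P$
and $jw$ is integral, then $jw$ lies in the convex hull of the $j$-th output,
and so belongs to that output. The edges are found as in
Theorem~\ref{thm:upper}.
\end{proof}

In particular, a half-integral polytope given by inequalities, or by an
extended formulation, is processed in total time $N^{O(\log N)}$, however
degenerate it is.

\subsection{Signed Minkowski sums}

A polytope $P$ is the \emph{signed Minkowski sum}
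$P_1+\dots+P_a-Q_1-\dots-Q_b$ if
\[
P+Q_1+\dots+Q_b=P_1+\dots+P_a.
\]
As in~\cite{EFG16}, we assume that such a $P$ exists. It may have far fewer
vertices than the summands, so enumerating those first is not an option.

\begin{corollary}
Let all $P_i$ and $Q_j$ be 0/1-polytopes given by oracles, and let their signed
sum $P$ have $n$ vertices. The edge-skeleton of $P$ is computed in oracle time
$\poly(b)\,(2n)^{O(a^2\log(2d))}$.
\end{corollary}

\begin{proof}
The lexicographically largest maximizer of a linear function is a vertex, and
it is additive under Minkowski sums. So the signed sum of these maximizers
gives $\OPT_P$, as observed in~\cite{EFG16}, and $P$ is a lattice polytope.
Width in a coordinate direction is additive too, so an integer translate of $P$
lies in $[0,a]^d$. Apply Theorem~\ref{thm:upper}.
\end{proof}

\subsection{Convex combinatorial and integer optimization}

Let $\mathcal F$ be a family of subsets of a finite set, over which linear
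functions can be optimized in polynomial time. Give each element a weight in
$\ZZ^d$, and write $\omega(F)$ for the total weight of $F$. The polytope
$P=\conv\{\omega(F):F\in\mathcal F\}$ inherits an optimization oracle, and a
convex function attains its maximum over $P$ at a vertex. Suppose that each
coordinate of $\omega(F)$ ranges over an interval of length $\Delta$, and that
$P$ has $n$ vertices. Then Theorem~\ref{thm:upper} maximizes any convex
function of $\omega(F)$ with $T(d,\Delta,n)^{O(1)}$ linear optimizations and
$n$ evaluations. The dimension $d$ may vary, and $\mathcal F$ needs no further
structure.

For integer maximization we use the general form of the theorem.

\begin{corollary}
Let $P\subseteq[0,\Delta]^d$ be a well-described polytope with $n$ vertices,
not necessarily integral, given by an oracle. All lattice points of $P$ can be
listed in oracle time $T(d,\Delta,n)^{O(1)}\poly(\enc P)$. Within the same
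bound one computes the edge-skeleton of the integer hull of $P$, and maximizes
over $P\cap\ZZ^d$ any function given by an evaluation oracle.
\end{corollary}

\begin{proof}
Let $V$ be the output of Algorithm~\ref{alg}. The proof of
Theorem~\ref{thm:upper} shows that $P\cap\ZZ^d=R(V)\cap\conv V$. This set is
computed by linear programming, and so are the vertices and edges of its convex
hull.
\end{proof}

For example, a 0/1 program in $d$ variables is solved in time
$(2n)^{O(\log(2d))}$, times a polynomial in its size, where $n$ is the number
of vertices of its linear relaxation.

\section{Concluding remarks}\label{sec:concl}

Without edge directions, the cost of computing the edge-skeleton of a lattice
polytope from an oracle is governed by $\Delta^2\log n$. It is quasi-polynomial
for bounded coordinates, and it becomes exponential once this quantity is
comparable to the dimension.

Our results do not settle vertex enumeration for general H-polytopes. The
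algorithm gives nothing useful for large coordinates, which resultant polytopes
typically have, and our hard instances are not presented by short lists of
inequalities in the original variables. In particular, we do not know whether
$N^{O(\log N)}$ is optimal for half-integral polytopes in H-representation.
Algorithm~\ref{alg} also stores every vertex that it finds. It would be
interesting to obtain the same total time in space polynomial in the input, as
reverse search does when edge directions are known.

\end{document}
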